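# Gibbs trajectories of the branching random walk: the exact condition for the Brownian excursion, and Bessel and stable limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Madaule and Mallein proved that the supercritical Gibbs measure on the trajectories of a branching random walk converges to a Poisson–Dirichlet mixture of Brownian excursions. They assumed finite variance and Aïdékon's integrability condition. In the finite variance case we find the necessary and sufficient condition for this convergence, which is strictly weaker than Aïdékon's. At the threshold, the excursion is replaced by a Bessel bridge whose dimension can be any number larger than 3. We also extend the theorem to stable spines.

## 1. Introduction

Let $(V(u))$ be a supercritical branching random walk on $\mathbb R$, started from one particle at $0$. Infinite families are allowed. Write $u_k$ for the ancestor of $u$ in generation $k$, $|u\wedge v|$ for the generation of the last common ancestor of $u$ and $v$, and $M_n=\min_{|u|=n}V(u)$. Let $\mathcal S$ be the survival event and $P^*=P(\cdot\mid\mathcal S)$. We assume throughout that
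$$X:=\sum_{|u|=1}e^{-V(u)}\quad\text{satisfies}\quad E X=1 .$$

A *step* is a family of displacements with one marked child. Its law is $\hat E f=E\sum_{|u|=1}e^{-V(u)}f(\text{family},u)$. Let $\xi$ be the displacement of the marked child, and set
$$A=\log_+X,\qquad B=A+\xi .$$
Both are nonnegative. Let $S_n$ be the random walk with increments distributed as $\xi$. We always assume that $\xi$ is non-lattice, that is, not supported by any set $c+h\mathbb Z$.

Given a normalisation $a_n$, put $H(u)=(V(u_{\lfloor nt\rfloor})/a_n)_{t\le1}\in D[0,1]$ for $|u|=n$. The Gibbs measure $\nu_{n,\beta}$ is the probability on generation $n$ with weights proportional to $e^{-\beta V(u)}$. Its image under $H$ is $\mu_{n,\beta}$. For a random path $\mathbf e$ and $\beta>1$, let
$$\mathcal M_\beta(\mathbf e)=\sum_k\pi_k\delta_{\mathbf e_k},$$
where $(\pi_k)$ is Poisson–Dirichlet$(1/\beta,0)$ and the $\mathbf e_k$ are i.i.d. copies of $\mathbf e$, independent of $(\pi_k)$.

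### Known results

Suppose that $\hat E\xi=0$ and $\sigma^2=\hat E\xi^2<\infty$, and take $a_n=\sigma\sqrt n$. Chen, Madaule and Mallein [9] proved that $\mu_{n,\beta}\Rightarrow\mathcal M_\beta(\mathbf e)$, with $\mathbf e$ the Brownian excursion, under Aïdékon's condition
$$E[X\log_+^2X]+E[\tilde X\log_+\tilde X]<\infty,\qquad \tilde X=\sum_{|u|=1}V(u)_+e^{-V(u)}.\tag{1.1}$$
The same condition is assumed in the results on the minimum [1], the extremal process [15], the leftmost trajectory [6], the overlap [16] and the near-critical Gibbs measure [17]. These results rest on the limit of the derivative martingale, which vanishes when (1.1) fails [7].

For stable spines, Boutaud and Maillard [5] obtained the Seneta–Heyde norming. Liu and Zhang [13] described the almost sure fluctuations of $M_n$ in the spectrally positive case. Chen and Hou [8] treat a different regime, outside the boundary case. To my knowledge, no limit theorem for $\mu_{n,\beta}$ with $\beta>1$ was known without (1.1), or for stable spines.

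### New results

**Theorem 1.** *Assume $\hat E\xi=0$ and $\sigma^2=\hat E\xi^2<\infty$. Let $a_n=\sigma\sqrt n$ and let $\mathbf e$ be the normalised Brownian excursion. The following are equivalent.*

1. *$E[X;\ \log X>x]=o(x^{-2})$ as $x\to\infty$.*
2. *For every $\beta>1$, $\mu_{n,\beta}\Rightarrow\mathcal M_\beta(\mathbf e)$ under $P^*$.*
3. *For some $\beta>1$, $E^*\mu_{n,\beta}$ converges weakly to the law of $\mathbf e$.*

The implication (1)⇒(2) is a special case of a theorem with the following hypotheses.

**(H1)** $S_n/a_n\Rightarrow L_1$, where $L$ is a strictly $\alpha$-stable process with $\alpha\in(0,2]$ and $\rho=P(L_1>0)\in(0,1)$. If $\alpha=2$, $L$ is standard Brownian motion. If $\alpha=1$, $L$ is symmetric.

**(H2)** $n\hat P(A\wedge B>a_n)\to\kappa\in[0,\infty)$, with $\kappa=0$ if $\alpha<2$. If $\kappa\ge1$, then also $\hat E|\xi|^q<\infty$ for some $q>\gamma:=(1+\sqrt{1+8\kappa})/2$.

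If $\alpha<2$, let $\mathbf e$ be the normalised excursion of $L$. If $\alpha=2$, let $\mathbf e$ be the Bessel bridge from $0$ to $0$ of length $1$ and dimension
$$d=2+\sqrt{1+8\kappa}.$$

**Theorem 2.** *Under (H1) and (H2), the following hold under $P^*$.*

*(a) For every $\beta>1$, $\mu_{n,\beta}\Rightarrow\mathcal M_\beta(\mathbf e)$.*

*(b) $M_n-m_n$ is tight for the deterministic sequence $m_n$ of (3.7). The ratio $m_n/\log n$ tends to $1+1/\alpha$ if $\alpha<2$, and to $d/2$ if $\alpha=2$.*

*(c) If $u$ is uniform among the leftmost particles of generation $n$, then $H(u)\Rightarrow\mathbf e$.*

*(d) For every $\beta>1$, $\ \nu_{n,\beta}^{\otimes2}(|u\wedge v|/n\in\cdot)\Rightarrow(1-\sum\pi_k^2)\delta_0+(\sum\pi_k^2)\delta_1$.*

**Examples.** We have $\hat P(A\wedge B>x)\le e^{-x}E[X\cdot\#\text{children}]$. So (H2) holds with $\kappa=0$ whenever family sizes are bounded.

With finite variance, the limit in (H2) says that $x^2E[X;\log X>x]\to\kappa\sigma^2$. For instance, place $\mathcal N$ children at one independent Gaussian position with mean and variance $\sigma^2=2\log E\mathcal N$.

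- If $P(\mathcal N=k)\sim c/(k^2\log^3k)$, then $\kappa=c/(2\sigma^2E\mathcal N)$. Hence every dimension $d>3$ occurs.
- With an extra factor $1/\log\log k$, condition (1.1) fails but the limit is still the Brownian excursion.

Convergence in law of $M_n-m_n$ is not claimed here.

**Method.** The proof does not use the derivative martingale. We kill the spine when one of its families is too heavy for its height, and show that the shape of the killed walk decouples from its two ends. Truncation along the spine follows Aïdékon [1]. We then compute the law of one sample from a tilted Gibbs measure, and this identifies the limit. That step is a converse use of the invariance property of Bolthausen and Sznitman [3]. Bouin and Henderson [4] found a PDE analogue of the exponent $d/2$, for Fisher–KPP equations with a log-singular nonlinearity.

## 2. The spine and the killed walk

We assume (H1) and (H2) until Section 6. We may take $a_n$ nondecreasing with $a_0=1$. It is regularly varying with index $1/\alpha$.

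Under $\hat P$, a spine $(\omega_k)$ makes i.i.d. steps, $S_k=V(\omega_k)$, and the unmarked children start independent ordinary branching random walks. For $f\ge0$ depending on a particle and on the first $n$ generations, the many-to-one formula [14] reads
$$E\sum_{|u|=n}f(u)=\hat E[e^{S_n}f(\omega_n)].\tag{2.1}$$

For a particle $w$, define
$$U(w)=V(w)-\log_+\sum_{v\text{ child of }w}e^{-(V(v)-V(w))}.$$
The variable $e^{-U(w)}$ is at most the supremum of the martingale $\sum_{|u|=k}e^{-V(u)}$. The definition and Doob's inequality give
$$\sum_{v\text{ child of }w}e^{-V(v)}\le e^{-U(w)},\qquad P(\exists w:U(w)<-x)\le e^{-x}.\tag{2.2}$$
Write $U_k(u)=U(u_{k-1})$. Along the spine,
$$U_k=S_{k-1}-A_k=S_k-B_k .$$
Thus each step goes down by $A_k$ to its low point $U_k$, and then up by $B_k$.

Let $\hat P_x$ be the law of the walk started at $x$, and put
$$\tau=\min\{k\ge1:U_k<0\},\qquad p_n(x)=\hat P_x(\tau>n).$$
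The function $p_n(x)$ is nondecreasing in $x$. Fix $y_0$ such that $\hat P(\xi>0,A\le y_0)$ and $\hat P(\xi<0,B\le y_0)$ are positive, and let $p_n=p_n(y_0)$.

Reversing time exchanges $A$ and $B$, and this preserves (H1) and (H2). Objects attached to the reversed walk carry a minus sign. Lemmas 1–3 below hold for both walks.

Stone's local limit theorem [20] states that for a bounded interval $I$, uniformly in $z$,
$$a_n\hat P(S_n\in z+I)=|I|f_1(z/a_n)+o(1),$$
where $f_t$ is the density of $L_t$. This density is positive, bounded and continuous. In particular, if an event $\mathcal E$ does not involve some $k$ of the first $n$ steps (a *free block*), then
$$\hat P(\mathcal E,\ S_n\in[z,z+1])\le C\hat P(\mathcal E)/a_k.\tag{2.3}$$

### The limit process

Set $\gamma_+=\alpha(1-\rho)$ and $\gamma_-=\alpha\rho$ if $\alpha<2$, and $\gamma_\pm=\gamma$ if $\alpha=2$. We always have $1+\gamma_\pm\ge\alpha$. Moreover $\gamma_\pm<\alpha$ exactly when $\kappa<1$.

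Fix $q>\max\gamma_\pm$ with $\hat E|\xi|^q<\infty$, taking $q<\alpha$ if $\kappa<1$. Since $A,B\le A\wedge B+|\xi|$, both $A$ and $B$ have all moments of order less than $\alpha$.

Let
$$K_t=\mathbf 1\{\inf_{s\le t}L_s>0\}\exp\Big(-\kappa\int_0^tL_s^{-2}ds\Big).$$
We use two known facts.

**(F1)** $\varphi(x):=E_xK_1\asymp(x\wedge1)^{\gamma_+}$. The same holds for $-L$ with $\gamma_-$.

**(F2)** The measure $E_x[K_t;L_t\in dx']$ has a positive continuous density $k_t(x,x')$ on $(0,\infty)^2$. Let $\Pi^t_{x,x'}$ be the law of the bridge of $L$ weighted by $K_t$ and normalised. Then $\Pi^1_{x,x'}$ converges weakly to the law of $\mathbf e$ as $x,x'\to0$.

For $\alpha<2$, see [2, Ch. VIII, Prop. 2] and [21, Theorem 1 and Lemma 2]. For $\alpha=2$ we have $\gamma(\gamma-1)=2\kappa$, so $(L_t/x)^\gamma K_t\cdot P_x$ is the law of the Bessel process of dimension $2\gamma+1=d$. Both facts then follow from [19, Ch. XI].

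**Lemma 1.** *Let $N/n\to t>0$, $x_n/a_n\to x>0$, $x_n'/a_n\to x'>0$ and $y>0$. Let $\mathcal O=\{U_k\ge c_{n,k}\ \forall k\le N\}$, where the levels $c_{n,k}$ may be random but $|c_{n,k}|$ is bounded by a deterministic $o(a_n)$. Under $\hat P_{x_n}$:*

*(i) The law of the rescaled path, restricted to $\mathcal O$, converges weakly to $K_t\cdot P_x$.*

*(ii) Restrict the joint law of the rescaled path and of $S_N-x_n'$ to $\mathcal O\cap\{|S_N-x'_n|\le y\}$, and multiply it by $a_n$. This measure converges weakly to $k_t(x,x')\,\Pi^t_{x,x'}\otimes\mathrm{Leb}_{[-y,y]}$.*

*Proof.* We have $U_k=\min(S_{k-1},S_k)-A_k\wedge B_k$. The rescaled path converges to $L$. By (H2), the marks $(k/n,(A_k\wedge B_k)/a_n)$ converge to a Poisson process on $[0,t]\times(0,\infty)$ with intensity $ds\,2\kappa h^{-3}dh$.

The two limits are independent. Indeed, if $\kappa>0$, any joint limit has independent increments, and the continuous part of a Lévy process is independent of its jumps.

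So $\min_kU_k/a_n$ converges, jointly with the path, to the infimum of the values $L_s$ and of the values $L_s-h$ at the marks $(s,h)$. This infimum has no atom at $0$. Given $L$, it is positive with probability $K_t$. This proves (i).

For (ii), condition on $S_N-x_n'\in I$, where $I$ is an interval. By Stone's theorem this event has probability $\sim|I|f_t(x'-x)/a_n$. The conditional law of the first $N'=\lfloor(1-\varepsilon)N\rfloor$ steps has density
$$f_{\varepsilon t}(x'-S_{N'}/a_n)/f_t(x'-x)+o(1),$$
with a uniform error. On this time range, the path and the marks therefore converge to the bridge of $L$ and independent Poisson marks. By reversal the same holds for the last $N'$ steps, and hence on all of $[0,t]$. Conclude as in (i). ∎

Since the sequences are arbitrary, the convergence in (ii) is uniform for $x,x'$ in compact subsets of $(0,\infty)$.

## 3. Estimates for the killed walk

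**Lemma 2.** *Let $g>\gamma_+$. For $1\le k\le n$, $x,r\ge0$ and $\lambda\ge1$,*
$$p_k\le C(n/k)^{g/\alpha}p_n,\qquad p_n(x)\le C(1+x)^gp_n,\tag{3.1}$$
$$\hat P_x(\tau>n,\ S_n\le r)\le C(1+x)^g(1+r)p_n/a_n,\tag{3.2}$$
$$\hat P_x\big(\tau>n,\ \max_{k\le n}|S_k-x|\ge\lambda a_n\big)\le C(1+x)^q\lambda^{-q}p_n,\tag{3.3}$$
$$p_n=n^{-\gamma_+/\alpha+o(1)}.\tag{3.4}$$

*Proof. Step 1: $p_{2n}\ge cp_n$.* By Lemma 1, $\hat P_{a_n}(\tau>n,S_n\ge a_{2n})\ge c_0>0$ for large $n$. From $y_0$, the walk reaches any fixed height alive with positive probability. Iterating gives $p_{2^j}\ge c\,c_0^j$.

Take $\delta$ small and $\varepsilon=\delta^{\gamma_++1}$. Then $2\varepsilon<c_0$, and for large $n$,
$$\sup_x\hat P_x(S_k\in[0,\delta a_n]\ \forall k\le n)\le\varepsilon,\qquad p_{4n}(\delta a_n)\ge4\varepsilon .$$
For the first bound, cut time into a fixed number $l>\gamma_++1$ of blocks and apply (2.3) to each. The second bound follows from Lemma 1 and (F1).

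Stopping at the first time in $[n,2n]$ at which the walk exceeds $\delta a_n$, we get
$$p_{4n}\ge4\varepsilon(p_{2n}-\varepsilon p_n).$$
So $p_{2n}\ge2\varepsilon p_n$ implies $p_{4n}\ge2\varepsilon p_{2n}$. Since $2\varepsilon<c_0$, the former inequality holds for arbitrarily large dyadic $n$. It therefore holds for all large dyadic $n$, and monotonicity in $n$ finishes the step.

*Step 2: (3.1) and (3.2).* By (2.3),
$$\hat P_x(\tau>n,S_n\le r)\le C(1+r)p_{\lfloor n/2\rfloor}(x)/a_n.$$
With Step 1, this gives $\delta>0$ such that $\hat P_{y_0}(\tau>n,S_n\ge\delta a_n)\ge p_n/2$ for large $n$. Hence
$$p_N\ge p_{N+n}\ge\tfrac12p_n\,p_N(\delta a_n)\quad\text{for all }N.$$
Taking $N=\Lambda n$ gives $\liminf_np_{\Lambda n}/p_n\ge c\Lambda^{-\gamma_+/\alpha}$, with $c$ independent of $\Lambda$. Iterating with a large $\Lambda$ proves the first bound in (3.1). Taking instead the least large $n$ with $\delta a_n\ge x$ gives $p_N(x)\le2p_N/p_n\le C(1+x)^gp_N$. Now (3.2) follows.

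*Step 3: (3.3).* We may assume $g<q$. By (3.1), for $s>g/\alpha$,
$$\hat E_x(n\wedge\tau)^s\le C(1+x)^gn^sp_n.$$
Let $\theta$ be the minimum of $n\wedge\tau$ and the first time at which $|S_k-x|\ge\lambda a_n$.

If $\kappa\ge1$, the increments are centred and $q>2$. Then $\hat E_x|S_\theta-x|^q\le C\hat E_x\theta^{q/2}$ by [11, Theorem 1.5.1], and Markov's inequality concludes.

If $\kappa<1$, we use a stopped form of Pruitt's bound [18]. By (H1), the three sequences
$$N\hat P(|\xi|>a_N),\qquad Na_N^{-2}\hat E[\xi^2;|\xi|\le a_N],\qquad Na_N^{-1}\hat E[\xi;|\xi|\le a_N]$$
are bounded. Take a smooth $f\ge0$ with $f(0)=0$ and $f=1$ outside $(-1,1)$. Taylor's formula gives $\sup_z|\hat Ef(z+\xi/a_N)-f(z)|\le C/N$.

Let $N$ be maximal with $a_N\le\lambda a_n$. By optional stopping at $\theta$, the probability in (3.3) is at most $C\hat E_x[n\wedge\tau]/N$. Potter's bounds give $n/N\le C\lambda^{-q}$, which proves (3.3).

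*Step 4: (3.4).* The lower bound follows from (3.1). By (3.3) and the Markov property,
$$p_{(\Lambda+1)n}/p_n\le C\sum_{i\ge0}2^{-iq}p_{\Lambda n}(2^ia_n).$$
The right side tends to $C\sum_i2^{-iq}\varphi(2^i\Lambda^{-1/\alpha})\le C'\Lambda^{-\gamma_+/\alpha}$. Iterate with $\Lambda$ large. ∎

Let $h_k(x,z)=\hat P_x(\tau>k,\ S_k\in[z,z+1])$. From now on $N=\lfloor2n/3\rfloor$ and $n$ is large.

**Lemma 3.** *There exist $g\in(\gamma_+,q)$ and $\eta>0$ such that, for all $x,r,k\ge0$,*
$$\hat E[(1+B)^gh_k(x,A+r)]\le C(1+x+r)^C(1+k)^{-1-\eta}.\tag{3.5}$$
*Consequently, for $1\le k\le\lceil n/2\rceil$,*
$$\hat P_x(\tau>N,\ U_k\le r)\le C(1+x+r)^Ck^{-1-\eta}p_n.\tag{3.6}$$

*Proof.* Cut the $k$ steps into three nearly equal blocks.

Suppose $\kappa<1$. Require survival on the first block and reversed survival on the third, and leave the second free. For $s\in(0,q)$ this gives
$$h_k(x,z)\le C(1+x)^q\frac{p_k}{a_k}\min\{1,(1+z)^qp_k^-\}\le C(1+x)^q(1+z)^s\frac{p_k}{a_k}(p_k^-)^{s/q}.$$
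By (3.4), $p_k/a_k\le k^{-1+o(1)}$ and $p_k^-$ decays polynomially. Choosing $s+g\le q$ proves (3.5).

Suppose $\kappa\ge1$, and let $s=\gamma-3/2>0$. We claim that
$$h_k(x,z)\le C(1+x)^C\,\frac{p_k}{a_k}\Big(\frac{a_k}{1+z}\Big)^s .$$
If $z\le2x+6a_k$, survival on the first block and (2.3) suffice. Otherwise some block has increment at least $z/6$, and there are two cases.

- If it is the first block, apply (3.3) to it and leave the second block free.
- If it is another block, apply Markov's inequality to it, with $\hat E|S_k|^q\le Ca_k^q$. Require survival on the first block and leave the remaining one free.

This proves the claim. Now $p_ka_k^{s-1}=k^{-5/4+o(1)}$. Moreover
$$(1+B)^g(1+A)^{-s}\le C(1+A)^{g-s}+C|\xi|^g,$$
which is integrable for $g<\min(q,\gamma+1/2)$. This proves (3.5).

Finally, condition on step $k$. The probability in (3.6) is at most
$$\sum_{0\le i\le r}\hat E[h_{k-1}(x,A+i)\,p_{N-k}(r+B)].$$
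Apply (3.1) and (3.5). ∎

### Good particles

Define the nondecreasing sequence
$$m_n=\log\frac{a_n}{p_n\,p_n^-}\sim\frac{1+\gamma_++\gamma_-}{\alpha}\log n,\tag{3.7}$$
and put $z(u)=V(u)-m_n$. For $y\ge y_0$, a particle $u$ of generation $n$ is *$y$-good*, or simply *good*, if
$$|z(u)|\le y,\qquad U_k(u)\ge-y\ \ (k\le N),\qquad U_k(u)\ge V(u)-y\ \ (n-N<k\le n).$$
The last two conditions say that the walk and the reversed walk, each started at $y$, survive $N$ steps. When $y$ is fixed, constants may depend on it.

Let
$$Q_n=e^{m_n}\hat P(\,\cdot\,\cap\{\omega_n\text{ is good}\}).$$
Suppose that $\mathcal E$ depends only on the first $N$ steps. Reversed survival on the last $\lfloor n/6\rfloor$ steps and (2.3) give
$$Q_n(\mathcal E)\le C\hat P_y(\mathcal E,\tau>N)/p_n.\tag{3.8}$$
The reversed statement also holds.

Fix $b\ge0$. Let $\mathcal B$ be the $\sigma$-field generated by the first $b$ steps, the last $b$ steps, and the displacements in the subtrees of their unmarked children. Put
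$$Q_n^{\mathcal B}=e^{m_n}\hat P(\,\cdot\,\cap\{\omega_n\text{ is good}\}\mid\mathcal B).$$
By (3.1) and (2.3),
$$Q_n^{\mathcal B}[1]\le C(1+|S_b|)^q(1+|S_n-S_{n-b}|)^q.\tag{3.9}$$
The right side is integrable, and its law does not depend on $n$. So events in $\mathcal B$ of small $\hat P$-probability have small $Q_n$-mass, uniformly in $n$.

Write $H=H(\omega_n)$ and $z_n=z(\omega_n)$. On $D[0,1]$ we use a complete Skorokhod metric, denoted dist, which is bounded by the uniform distance.

**Proposition 4.** *Fix $y$ and $b$. Then $c\le Q_n[1]\le C$ for large $n$. Moreover, if $Z$ is uniform on $[-y,y]$ and independent of $\mathbf e$, then*
$$\hat E\sup_\Phi\Big|Q_n^{\mathcal B}[\Phi(H,z_n)]-Q_n^{\mathcal B}[1]\,E\Phi(\mathbf e,Z)\Big|\to0,$$
*where the supremum is over $1$-Lipschitz functions bounded by $1$.*

*Proof.* By (3.9) and dominated convergence, we may fix the values of the $2b$ end steps. Let $\ell=\lfloor\varepsilon n\rfloor$ with $\varepsilon\le1/6$. Let $\mathcal E$ be the event that
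$$\min_{k\le\ell}U_k\ge-y,\qquad\max_{k\le\ell}|S_k|\le\delta a_n,\qquad S_\ell\ge\delta'a_n,$$
and that the same holds for the reversed walk $(S_{n-k}-S_n)_k$. Take $\max\gamma_\pm<g<q$. For $\varepsilon$ small relative to $\delta$, (3.1)–(3.3) and (2.3) give
$$\limsup_nQ_n^{\mathcal B}(\mathcal E^c)\le C\delta^{-q}\varepsilon^{(q-g)/\alpha}+C_\varepsilon\delta'.$$

On $\mathcal E$, condition on the first and last $\ell$ steps. The numbers $x=S_\ell/a_n$ and $x'=(S_{n-\ell}-S_n)/a_n$ lie in $[\delta',\delta]$. The spine is good exactly when the middle walk goes from $xa_n$ to $m_n+x'a_n+[-y,y]$ with its low points above certain levels of size $O(\log n)$.

Lemma 1(ii) therefore applies. Given that the spine is good, the law of the middle path and $z_n$ approaches $\Pi_{x,x'}^{1-2\varepsilon}\otimes\mathrm{law}(Z)$, uniformly in the conditioning.

The two end pieces have duration $\varepsilon+o(1)$ and rescaled height at most $\delta+o(1)$. The path $\mathbf e$ tends to $0$ at both ends. By (F2) and scaling, the law of the concatenated path is uniformly close to that of $\mathbf e$ when $\delta$ and $\varepsilon$ are small. Choosing $\delta$, then $\varepsilon$, then $\delta'$ proves the limit.

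The upper bound on $Q_n[1]$ follows from (3.9). For the lower bound, take $b=0$, $\varepsilon=1/6$, $\delta$ large and $\delta'$ small. Then $\hat P(\mathcal E)\ge cp_np_n^-$ by (3.2) and (3.3). Given $\mathcal E$, the spine is good with probability at least $c/a_n$, by Lemma 1(ii). ∎

## 4. Localisation and genealogy

**Lemma 5.** *For every $\beta>1$ and $\varepsilon\in(0,1)$,*
$$\lim_{y\to\infty}\limsup_nP\Big(\sum_{|u|=n,\ u\text{ not }y\text{-good}}e^{-\beta z(u)}>\varepsilon\Big)=0.$$

*Proof.* If the sum is at most $\varepsilon$, it decreases when $\beta$ increases. So we may take $\beta$ as close to $1$ as we wish.

By (2.2), we may fix $x$ and keep only the particles with $U_k(u)\ge-x$ for all $k\le n$. Let $y\ge x$. Constants may depend on $x$ but not on $y$. We bound the expectation of the minimum of the sum and $1$, using subadditivity of $s\mapsto s\wedge1$.

Let $j$ be the first index in $(n-N,n]$ at which $U_k(u)$ is minimal over that range. Then $U_j(u)\le V(u)$.

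*Particles with $j\le\lceil n/2\rceil$.* Suppose $z(u)\in[z,z+1)$ with $z\in\mathbb Z$, and put $r=x+m_n+|z|+1$. Use (3.6) on the first $N$ steps, reversed survival from height $r$ on the last $\lfloor n/6\rfloor$ steps, and the free block between them. The corresponding probability for the walk is at most $Cr^Cn^{-1-\eta}e^{-m_n}$. By (2.1), these particles contribute at most
$$Cn^{-\eta}\sum_{z\in\mathbb Z}e^z(1\wedge e^{-\beta z})(1+m_n+|z|)^C\longrightarrow0 .$$

*Particles with $j>\lceil n/2\rceil$.* Put $w=u_{j-1}$ and $i=n-j$, and suppose $U(w)-m_n\in[z,z+1)$. If $u$ is not good, then $V(u)\ge U(w)+s$. Here $s=s(y,z)$ equals $y/2$ if $|z|\le y/2-1$, and equals $0$ otherwise.

For a family with displacements $(\xi_v)$ and $A=\log_+\sum_v e^{-\xi_v}$, define
$$r_i^s(x')=\hat E_{x'}[e^{(1-\beta)S_i};\ \tau>i,\ S_i\ge s],\qquad R_i^s=\sum_ve^{-(A+\xi_v)}r_i^s(A+\xi_v).$$
Given the first $j$ generations, the descendants of $w$ under consideration have expected total weight at most $e^{-\beta z}R_i^s$, evaluated at the family of $w$.

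This family is independent of the earlier generations, so we may fix it. The ancestral walk of $w$, started at $x$, survives its first $\lfloor n/6\rfloor$ steps. By the definition of $j$, its reversal, started at $A$, survives $\lfloor n/7\rfloor$ steps. The block $(n/6,n/3]$ is free. Hence, for any $g'>\gamma_-$, the expected number of such $w$ is at most
$$Ce^{m_n+z+A}\,p_n\,(1+A)^{g'}p_n^-/a_n=Ce^{z+A}(1+A)^{g'}.$$
By Jensen's inequality, the contribution is at most
$$C\sum_{i\ge0}\sum_{z\in\mathbb Z}E\Big[e^A(1+A)^{g'}e^z\big(1\wedge e^{-\beta z}R_i^{s(y,z)}\big)\Big],\tag{4.1}$$
where the expectation is over an ordinary family.

This bound does not depend on $n$, and each integrand tends to $0$ as $y\to\infty$. By dominated convergence, it remains to show that (4.1) is finite with $s=0$.

We have $\sum_ze^z(1\wedge e^{-\beta z}R)\le CR^{1/\beta}$ and $Ee^A\le2$. By Hölder's inequality, the $i$-th term of (4.1) is at most
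$$C\big(E[e^A(1+A)^{\beta g'}R_i^0]\big)^{1/\beta}=C\big(\hat E[(1+A)^{\beta g'}r_i^0(B)]\big)^{1/\beta}.$$
Time reversal gives
$$r_i^0(B)\le\sum_{l\ge0}e^{(1-\beta)l}h_i^-(l+1,B).$$
Take $g$ and $\eta$ from Lemma 3 for the reversed walk. Choose $\beta<\min(1+\eta,g/\gamma_-)$ and $g'=g/\beta$. By (3.5), the $i$-th term is at most $C(1+i)^{-(1+\eta)/\beta}$, which is summable. ∎

Call a good particle $u$ *isolated* if no good $v$ satisfies $b\le|u\wedge v|<n-b$.

**Lemma 6.** *For fixed $y$,*
$$\lim_{b\to\infty}\limsup_nQ_n(\omega_n\text{ is not isolated})=0 .$$
*By (2.1), the same holds for the expected number of non-isolated good particles. Moreover, the number of good particles is tight under $Q_n$.*

*Proof.* Fix $\varepsilon>0$ small, and apply (3.6) with $r=y+k^\varepsilon$ together with (3.8), in both directions. Outside a set whose $Q_n$-mass tends to $0$ as $b\to\infty$, uniformly in $n$, we have
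$$U_k\ge k^\varepsilon\quad(b<k\le n/2),\qquad U_k\ge S_n+(n+1-k)^\varepsilon\quad(n/2<k\le n-b).\tag{4.2}$$

Take $g\in(\gamma_+,q)$ and set
$$J_k=\sum_{v\text{ child of }\omega_{k-1}}e^{-(V(v)-U_k)}(1+V(v)-U_k)^g .$$
These variables are i.i.d. under $\hat P$. We have $J_1\le(1+A)^gJ'$, where $J'=X^{-1}\sum_ve^{-\xi_v}(1+|\xi_v|)^g$. Since $\hat EJ'=\hat E(1+|\xi|)^g<\infty$, the variable $J_1$ has a finite moment of some positive order. By (3.8), (3.1) and Hölder's inequality, for $k\le n/2$,
$$Q_n(J_k>e^{k^\varepsilon/4})\le C\hat E[(1+|S_k|)^g;\ J_k>e^{k^\varepsilon/4}]\le Ck^Ce^{-ck^\varepsilon}.$$
So we may also assume that $J_k\le e^{k^\varepsilon/4}$ for $b<k\le n/2$.

Now condition on the steps of the spine. Let $v$ be an unmarked child of $\omega_{k-1}$ with $k\le n/2$. By (2.1), (3.1) and (2.3), its expected number of good descendants is at most $Ce^{-V(v)}(1+V(v)+y)^g$. Summing over $v$ gives at most $Ce^{-U_k/2}J_k$.

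For $k>n/2$, (2.1) and (2.2) bound the corresponding sum by $e^{m_n+y-U_k}\le Ce^{S_n-U_k}$. By (4.2), the total over $b<k\le n-b$ is at most $C\sum_{k>b}e^{-k^\varepsilon/4}$. This proves the first claim.

For tightness, fix $b$. The first $b$ steps contribute a conditional expectation of at most $C\sum_{k\le b}J_k$. The last $b$ steps and the spine itself contribute at most $e^{2\beta y}D$ particles, where
$$D=\sum_{|v|=n,\ |v\wedge\omega_n|\ge n-b}e^{-\beta(V(v)-S_n)}\in[1,\infty).\tag{4.3}$$
Both bounds are $\mathcal B$-measurable, and their laws under $\hat P$ do not depend on $n$. By (3.9) they are tight under $Q_n$. ∎

**Proof of Theorem 2(b).** Take $y=y_0$, and let $\mathcal N_n$ be the number of good particles. By Proposition 4 and Lemma 6,
$$P(M_n\le m_n+y_0)\ge E\sum_{u\text{ good}}\frac1{\mathcal N_n}\ge e^{-y_0}Q_n[1/\mathcal N_n]\ge c>0.$$
Given $K$, choose $k$ and $R$ such that generation $k$ has at least $K$ particles below $R$ with $P^*$-probability close to $1$. Since $m_{n-k}\le m_n$, the probability that this happens and that $M_n>m_n+R+y_0$ is at most $(1-c)^K$.

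For the lower tail, a particle below $m_n-y$ is not good and has weight greater than $1$, so Lemma 5 applies. The asymptotics of $m_n$ are given by (3.7). ∎

Together with Lemma 5, this gives
$$\lim_{y\to\infty}\limsup_nE^*\nu_{n,\beta}(u\text{ is not }y\text{-good})=0.\tag{4.4}$$
In the same limit, all leftmost particles are good with probability tending to $1$.

## 5. Identification of the limit

**Proof of Theorem 2(a).** Let $F,G$ be bounded Lipschitz functions on $D[0,1]$ with $\inf F>0$. The main step is to show that
$$E^*\Big[\frac{\mu_{n,\beta}(GF)}{\mu_{n,\beta}(F)}\Big]\longrightarrow\frac{E[G(\mathbf e)F(\mathbf e)^{1/\beta}]}{E[F(\mathbf e)^{1/\beta}]}.\tag{5.1}$$

*Step 1: truncation.* Put
$$\tilde z(u)=z(u)-\beta^{-1}\log F(H(u)),\qquad W(u)=e^{-\beta\tilde z(u)}.$$
Let $\mathcal C(u)$ be the set of $v$ in generation $n$ with $|u\wedge v|<b$ or $|u\wedge v|\ge n-b$. Let $Y$, $Y_{\rm good}$ and $Y_u$ be the sums of $W$ over generation $n$, over the good particles, and over $\mathcal C(u)$.

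Take $y\ge4\|\log F\|_\infty$. Take a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[-y/2,y/2]$ and to $0$ outside $[-3y/4,3y/4]$. Define
$$I_n(G)=E\sum_{u\text{ good}}G(H(u))\,\chi(\tilde z(u))\,\frac{W(u)}{Y_u}.$$

We compare this with the same sum with $Y$ in place of $Y_u$. Each non-isolated particle contributes at most $\|G\|_\infty$ to either sum, so these particles are negligible by Lemma 6. For isolated $u$ we have $Y_{\rm good}\le Y_u\le Y$, so
$$\sum_{u\text{ isolated}}W(u)\Big(\frac1{Y_u}-\frac1Y\Big)\le1-\frac{Y_{\rm good}}Y .$$
Also, $\chi(\tilde z(u))=1$ for every $(y/4)$-good particle, and $P(Y>0,\mathcal S^c)\to0$. By (4.4),
$$\lim_{y\to\infty}\limsup_{b\to\infty}\limsup_n\Big|I_n(G)-P(\mathcal S)E^*\Big[\frac{\mu_{n,\beta}(GF)}{\mu_{n,\beta}(F)}\Big]\Big|=0.\tag{5.2}$$

*Step 2: factorisation.* Write $\tilde z=\tilde z(\omega_n)$. Since $e^{z_n}=F(H)^{1/\beta}e^{\tilde z}$, formula (2.1) gives
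$$I_n(G)=Q_n\Big[G(H)F(H)^{1/\beta}\frac{e^{\tilde z}\chi(\tilde z)}{D'+e^{\beta\tilde z}Y'}\Big].$$
Here $Y'=\sum_{|v\wedge\omega_n|<b}W(v)$, which is $\mathcal B$-measurable. The variable $D'\ge1$ is the sum (4.3) with each term multiplied by $F(H(v))/F(H)$.

For $v$ in that sum, $\mathrm{dist}(H(v),H)\le\max_{n-b\le k\le n}|V(v_k)-S_k|/a_n$. So $|D'-D|$ is bounded by a $\mathcal B$-measurable variable that tends to $0$ in $\hat P$-probability. By (3.9), replacing $D'$ by $D$ changes $I_n(G)$ by $o(1)$.

The random function
$$\psi(s)=\frac{e^s\chi(s)}{D+e^{\beta s}Y'}$$
is $\mathcal B$-measurable. Since $D\ge1$, its supremum and its Lipschitz constant have deterministic bounds. We can therefore apply Proposition 4 to
$$\Phi(f,z)=G(f)F(f)^{1/\beta}\,\psi\big(z-\beta^{-1}\log F(f)\big).$$
The support of $\Phi(f,\cdot)$ lies in $[-y,y]$, so the shift disappears when we integrate in $z$. We obtain
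$$I_n(G)=E[G(\mathbf e)F(\mathbf e)^{1/\beta}]\cdot\frac1{2y}Q_n\Big[\int\psi\Big]+o(1).$$
The second factor does not depend on $G$. Comparing with $G=1$ and using (5.2) proves (5.1).

*Step 3: conclusion.* We can realise $\mathcal M=\mathcal M_\beta(\mathbf e)$ by normalising $\sum_k e^{-\beta\zeta_k}\delta_{\mathbf e_k}$, where $(\zeta_k,\mathbf e_k)$ is a Poisson process with intensity $e^zdz\otimes\mathrm{law}(\mathbf e)$ [12, Prop. 10]. The shifted points $(\zeta_k-\beta^{-1}\log F(\mathbf e_k),\mathbf e_k)$ form a Poisson process with intensity $e^zdz\otimes(F^{1/\beta}\cdot\mathrm{law}(\mathbf e))$. Their marks are i.i.d. and independent of their positions. Hence $E[\mathcal M(GF)/\mathcal M(F)]$ equals the right side of (5.1).

Let $f$ be Lipschitz with values in $[0,1]$. Taking $F=1+sf$ and $G=f/F$, we get
$$E^*\frac{\mu_{n,\beta}(f)}{1+s\mu_{n,\beta}(f)}\longrightarrow E\frac{\mathcal M(f)}{1+s\mathcal M(f)}\qquad(s\ge0).$$
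This transform determines a law on $[0,1]$, because its Taylor coefficients give the moments. Thus $\mu_{n,\beta}(f)\Rightarrow\mathcal M(f)$. By an affine change this holds for every bounded Lipschitz $f$, and by linearity it holds jointly for finitely many such $f$.

The mean measures converge weakly, so the random measures $\mu_{n,\beta}$ are tight. This proves (a). ∎

**Proof of Theorem 2(c).** Take $F=1$. In $I_n(G)$, replace $\chi W(u)/Y_u$ by the mass that $u$ receives from the uniform law on the leftmost particles of $\mathcal C(u)$.

These masses sum to at most $1$ over isolated particles. If all leftmost particles are good and all good particles are isolated, they form the uniform law on the leftmost particles. So the analogue of (5.2) holds.

The mass of the spine is $\psi(z_n)$, where $\psi$ is a $\mathcal B$-measurable nonincreasing function with values in $[0,1]$. This function lies between its left and right moving averages of width $h$. These averages are $1/h$-Lipschitz, and their integrals over $[-y,y]$ differ by at most $h$. Apply Proposition 4 to them and let $h\to0$. This gives $I_n(G)=I_n(1)\,EG(\mathbf e)+o(1)$, which proves (c). ∎

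**Proof of Theorem 2(d).** By (4.4) and Lemma 6, two samples $u,v$ are good and satisfy $v\in\mathcal C(u)$, with probability close to $1$ when $y$ and then $b$ are large.

On the event $|u\wedge v|\ge n-b$, the distance $\mathrm{dist}(H(u),H(v))$ tends to $0$ in probability. Indeed, by (a) both paths are small near time $1$.

For the event $|u\wedge v|<b$, consider the good particles $v$ with $|v\wedge\omega_n|<b$. Their paths are $\mathcal B$-measurable, and their number is tight under $Q_n$. Since the law of $\mathbf e$ has no atoms, $\sup_fP(\mathrm{dist}(\mathbf e,f)\le2\varepsilon)\to0$ as $\varepsilon\to0$. By Proposition 4 and (2.1), the probability that some good pair has $|u\wedge v|<b$ and $\mathrm{dist}(H(u),H(v))\le\varepsilon$ tends to $0$ as $n\to\infty$ and then $\varepsilon\to0$.

In the same limit, therefore,
$$\nu_{n,\beta}^{\otimes2}(|u\wedge v|>n/2)-\mu_{n,\beta}^{\otimes2}\big((1-\mathrm{dist}/\varepsilon)_+\big)\to0$$
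in probability. By (a), the second term converges in law to $\sum\pi_k^2$. ∎

## 6. Proof of Theorem 1

Condition (1) gives (H2) with $\kappa=0$. The Bessel bridge of dimension $3$ is the Brownian excursion, so Theorem 2 gives (1)⇒(2). Clearly (2)⇒(3).

Assume (3), and suppose that $T(x):=\hat P(A>x)$ is not $o(x^{-2})$. Write $a=\sigma\sqrt n$. We derive a contradiction by comparing two sets of paths that are equally likely for the excursion, only one of which can carry heavy families.

**Step 1: a density formula.** If generation $n$ is nonempty, sample $u$ from $\nu_{n,\beta}$. Independently, sample an exponential variable $\lambda$ with rate $\sum_{|v|=n}e^{-\beta V(v)}$. Let $\mathbb G_n$ be the resulting sub-probability law of $\lambda$ and of the $n$ steps leading to $u$. By (2.1), its density with respect to $d\lambda\otimes\hat P$ is
$$e^{(1-\beta)S_n}\exp(-\lambda e^{-\beta S_n})\prod_{k=1}^nw_k,\tag{6.1}$$
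where
$$w_k=\hat E\Big[\exp\Big(-\lambda\sum_{|v|=n,\ |v\wedge\omega_n|=k-1}e^{-\beta V(v)}\Big)\Bigm|\text{steps}\Big].$$
For given $k,n,\lambda$, the factor $w_k$ depends only on step $k$ and on $S_{k-1}$. It is nondecreasing in $S_{k-1}$. Using $1-e^{-s}\le s^{1/\beta}$, subadditivity of $s^{1/\beta}$ and (2.2), we get
$$1-\lambda^{1/\beta}e^{-U_k}\le w_k\le1.\tag{6.2}$$

For every $\varepsilon>0$, the events $\{\min_kU_k<-\varepsilon a\}$ and $\{\log\lambda>\beta\varepsilon a\}$ have $\mathbb G_n$-mass $o(1)$. For the first, use (2.2). For the second, note that $\lambda e^{-\beta S_n}$ is dominated by a standard exponential variable, and that $S_n/a\to0$ by (3).

**Step 2: choice of scales.** By (3) and (2.2), with probability bounded below some particle has $|V(u_k)|\le a$ and $U_k(u)\ge-a$ for all $k\le n$. All its steps then have $A_k\le2a$. By (2.1), $c\le e^a(1-T(2a))^n$, and so $T(x)=O(1/x)$.

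By assumption, $nT(a)\ge c>0$ for arbitrarily large $n$. As long as $T(2a)>\frac34T(a)$, replace $n$ by $4n$. This increases $nT(a)$, and the procedure stops because $T(x)=O(1/x)$. We may therefore work along a subsequence on which, with $T=T(a)$,
$$nT\ge c,\qquad T(2a)\le\tfrac34T.\tag{6.3}$$

**Step 3: exchanging two blocks.** Fix a small $\delta\le0.01$. Put $\ell=\lfloor\delta n\rfloor$ and $\varepsilon=\sqrt\delta/3$. We define two kinds of blocks of $\ell$ steps.

- A block is *flat* if the walk stays within $0.3a$ of its starting point and its increment lies in $(-2\sqrt\delta\,a,-\sqrt\delta\,a)$.
- A block is *rising* if the walk never drops $0.05a$ below its starting point and its increment exceeds $3a$.

Let $\mathcal L$ be the event that $S_{\lfloor n/3\rfloor}\in(0.4a,0.6a)$ and that the next two blocks are flat, then rising. Let $\mathcal H$ be the same event with the order of the two blocks exchanged.

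In both events the path is positive throughout the two blocks. Given its values at the ends of an interval, the excursion is a Brownian bridge conditioned to stay positive. Exchanging the blocks preserves the law of the Brownian bridge. So by (3), $\mathbb G_n(\mathcal L)$ and $\mathbb G_n(\mathcal H)$ converge to the same limit $c_*>0$.

Let $A^*$ be the largest $A_k$ in the flat block. Inside $\mathcal H\cap\{\log\lambda\le\beta\varepsilon a\}$, define the disjoint events
$$\mathcal H_0=\{A^*\le a\},\qquad\mathcal H_1=\{a<A^*\le2a\}.$$

Take a configuration in $\mathcal L$ with $\min_k U_k\ge-\varepsilon a$ and $\log\lambda\le\beta\varepsilon a$. Its flat block lies below $0.9a$, so $A^*\le a$. The exchange therefore maps it into $\mathcal H_0$.

The exchange raises every step of both blocks by at least $3\varepsilon a$, and leaves all other steps in place. By (6.2), the new factors $w_k$ in the two blocks are at least $1-e^{-\varepsilon a}$. So the density (6.1) is multiplied by at least $1-o(1)$. Since the exchange preserves $\hat P$, we conclude that
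$$\mathbb G_n(\mathcal H_0)\to c_*,\qquad\text{and hence}\qquad\mathbb G_n(\mathcal H_1)\to0.\tag{6.4}$$

**Step 4: inserting a heavy family.** We claim that if $\delta$ is small enough, there are $R,c>0$ such that, uniformly for $[s,s+R]\subset(-2\sqrt\delta\,a,-\sqrt\delta\,a)$,
$$\hat P\Big(a<\max_{k\le\ell}A_k\le2a,\ \max_{k\le\ell}|S_k|<0.3a,\ S_\ell\in[s+1,s+R]\Big)\ge c\,\hat P\Big(\max_{k\le\ell}A_k\le a,\ S_\ell\in[s,s+1]\Big).\tag{6.5}$$

The law of $\xi$ given $A\le a$ converges to a nondegenerate law. By the Kolmogorov–Rogozin inequality [10], the probability on the right is at most $C(1-T)^\ell/\sqrt n$.

For the left side, note that the support of $\xi$ has at least three points. So we can choose a sign and $R_0$ such that $\xi$ is nondegenerate on $\{0\le\pm\xi\le R_0,\ A\le R_0\}$. Call these steps *type 1* and the others *type 2*. Type 1 steps have a fixed bounded law, with mean $\bar\xi_1\ne0$.

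Condition on $A_k\le2a$ for all $k\le\ell$. By (6.3), this has probability at least $(1-T)^\ell e^{\ell T/8}$. By Cauchy–Schwarz, the conditioned increments have mean $o(\sqrt T)$.

Let $\bar\xi_2$ be the conditional mean of a type 2 step, and let $j_0$ solve $j_0\bar\xi_1+(\ell-j_0)\bar\xi_2=0$. Then $j_0$ differs from the expected number of type 1 steps by $o(\ell\sqrt T)$. By Stirling's formula, the number of type 1 steps is within $\sqrt\ell$ of $j_0$ with probability at least $ce^{-o(\ell T)}$. Given such a number, we impose three further conditions.

- *The type 2 steps.* By (6.3), one of them has $A>a$ with probability at least $c_\delta>0$. Their squared increments are uniformly integrable, so they sum to at most $K_0\ell$ with probability tending to $1$, where $K_0$ does not depend on $\delta$. By Chebyshev's inequality, their sum is within $K_\delta\sqrt\ell$ of its mean with probability at least $1-c_\delta/2$. All three events hold with probability at least $c_\delta/4$.

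- *The type 1 steps.* To obtain $S_\ell\in[s+1,s+R]$, their sum must fall in an interval of length $R-1$ at distance $O(\sqrt\ell)$ from its mean. For $R$ fixed and large, the local limit theorem (lattice or non-lattice) gives probability at least $c/\sqrt n$.

- *The order of the steps.* The conditions so far are invariant under permutations, so the order is uniform given the multiset of steps. Apply Doob's inequality to the martingale $(S_k-kS_\ell/\ell)/(\ell-k)$ for $k\le\ell/2$, and to its reversal. It shows that $\max_k|S_k-kS_\ell/\ell|>0.05a$ has conditional probability at most $C\sum_k\xi_k^2/a^2\le C'\delta$, with $C'$ independent of $\delta$. Fix $\delta$ with $C'\delta\le1/2$. Since $|S_\ell|\le0.2a$, the walk then stays within $0.3a$ with probability at least $1/2$.

So the left side of (6.5) is at least $c(1-T)^\ell e^{\ell T/8-o(\ell T)}/\sqrt n$. This proves the claim.

**Step 5: the contradiction.** Fix $\lambda$ and all steps outside the flat block of $\mathcal H$. On $\mathcal H_0\cup\mathcal H_1$, the low points of this block exceed $a$. By (6.2), its factors $w_k$ have product $1-o(1)$.

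The remaining factors in (6.1) form a function $f(\Delta)$ of the increment $\Delta$ of the block, and $e^{(\beta-1)\Delta}f(\Delta)$ is nondecreasing. Hence
$$\inf_{[s+1,s+R]}f\ge e^{-(\beta-1)R}\sup_{[s,s+1]}f.$$
Multiply (6.5) by this inequality, sum over integers $s$, and integrate over the fixed variables. The omitted values of $\Delta$ lie within $R+1$ of the ends of its range, and by (3) they carry mass $o(1)$. We obtain
$$\mathbb G_n(\mathcal H_1)\ge c\,\mathbb G_n(\mathcal H_0)-o(1).$$
This contradicts (6.4), so (3)⇒(1). ∎
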